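\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Widder's theorem without the maximum principle]{Widder's theorem without the maximum principle: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real polynomials $P$ for which the non-negative solutions of
$$u_t=P(\partial)u\quad\mbox{in }\R^n\times(0,T)$$
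are uniquely determined by their initial values. Apart from backward heat equations, this happens if and only if $P$ is comparable to a convex function, up to an affine term. The same condition, with no exception, is necessary and sufficient for finite difference operators. We also prove uniqueness for nonlocal operators of arbitrary order whose kernel is only required to be non-negative in its outer part. In particular, Widder's uniqueness theorem holds for
$$u_t+(-\Delta)^{\alpha/2}u=0,\qquad \alpha>0,$$
exactly when $\alpha$ is not a multiple of $4$.
\end{abstract}

\maketitle

\section{Introduction}

The temperature at time zero does not determine a solution of the heat equation: the initial hyperplane is characteristic, and Tychonoff's solution \cite{Ty} starts from zero without remaining there. Thermodynamics suggests the missing condition, since absolute temperatures cannot be negative. Widder \cite{W} showed that this condition suffices (see \cite{Ar} for $n>1$):

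\medskip
{\it A non-negative solution of $u_t=\Delta u$ in $\R^n\times(0,T)$ which is continuous up to $t=0$ is the convolution of $u(\cdot,0)$ with the Gaussian kernel $\Gamma_t$.}
\medskip

Barrios, Peral, Soria and Valdinoci \cite{BPSV} obtained the corresponding result for
\begin{equation}\label{frac}
u_t+(-\Delta)^{\alpha/2}u=0
\end{equation}
with $0<\alpha<2$. Bonforte, Sire and V\'azquez \cite{BSV} treated measure data. Gonz\'alvez, Quir\'os, Soria and Vondra\v cek \cite{GQSV}, seeking the widest class of operators for which the theory holds, extended it to symmetric L\'evy kernels with mixed polynomial growth and to some anisotropic and mixed operators. All these operators obey the maximum principle. Without it, Kondrat'ev, Eidel'man and their collaborators proved growth estimates and uniqueness theorems for positive solutions of higher order equations with elliptic or quasi-elliptic structure \cite{KE1,KPE,KE2,DE}.

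These works give sufficient conditions. Here we look for the exact dividing line: {\it for which equations does positivity restore uniqueness?} We consider
\begin{equation}\label{eq}
u_t=Lu,\qquad Lu=k*u,\qquad k=\kappa+\nu,
\end{equation}
where $\kappa$ is a real distribution with compact support and $\nu$ is a finite signed measure on $\R^n$. This class contains the real differential and difference operators with constant coefficients, the L\'evy operators, and all positive powers of $-\Delta$.

\subsection*{Solutions}
Convolutions always act in $x$, and $u(t)$ stands for $u(\cdot,t)$.

\begin{definition}\label{sol}
A function $u\in C(\R^n\times[0,T))$ is a solution of \eqref{eq} if $|\nu|*|u|$ is locally integrable in $\R^n\times(0,T)$ and the equation holds there in the sense of distributions. The operator $L$ has the Widder property if, for every $T$, any two non-negative solutions that agree at $t=0$ coincide.
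\end{definition}

The integrability condition only serves to give a meaning to $Lu$, and it is void when $k$ has compact support. For $f\in C_c^\infty(\R^n)$ and $0<s<t<T$, a solution satisfies
\begin{equation}\label{weak}
f*u(t)-f*u(s)=\int_s^t (Lf)*u(\tau)\,d\tau\quad\mbox{at every point of }\R^n.
\end{equation}

\subsection*{The real symbol}
When $k$ has compact support we define $P$ by
$$Le^{\xi\cdot x}=P(\xi)e^{\xi\cdot x}.$$
Well-posedness in the sense of Hadamard depends on the values of $P$ on $i\R^n$. We shall see that the Widder property depends on its values on $\R^n$.

\begin{definition}
A function $P:\R^n\to\R$ is essentially convex if there are a convex function $H\ge0$, an affine function $\ell$ and a constant $C$ such that
$$H\le P+\ell\le CH\quad\mbox{in }\R^n.$$
\end{definition}

Given positive integers $d_1,\dots,d_n$, put $[\gamma]=\sum\gamma_i/d_i$. The {\it principal part} of a polynomial $P=\sum_{[\gamma]\le1}a_\gamma\xi^\gamma$ is $P_0=\sum_{[\gamma]=1}a_\gamma\xi^\gamma$. The polynomial is {\it positive semi-elliptic} if $P_0>0$ outside the origin, which forces all $d_i$ to be even.

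Our main result answers the question for all differential operators in \eqref{eq}.

\begin{theorem}\label{MAIN}
For a real polynomial $P$ on $\R^n$ the following are equivalent.
\begin{itemize}
\item[a)] $P(\partial)$ has the Widder property.
\item[b)] $P$ is essentially convex, or $P$ is concave of degree two.
\item[c)] In suitable linear coordinates, and up to an affine function, $P$ depends only on $\xi_1,\dots,\xi_{n'}$, with $0\le n'\le n$, and it is either positive semi-elliptic in these variables or equal to $-\xi_1^2-\dots-\xi_{n'}^2$.
\end{itemize}
If these conditions fail, then for every $T<\infty$ there are two different positive solutions in $C^\infty(\R^n\times[0,T])$ with the same initial values.
\end{theorem}

Thus Widder's theorem holds for $u_t=\Delta^3u$ and for the ill-posed equation $u_t=\Delta^2u$. It fails for the biharmonic heat equation $u_t=-\Delta^2u$, for the Airy equation $u_t=u_{xxx}$ and for $u_t=u_{xxyy}$. It also fails for $P=(\xi_2-\xi_1^3)^2+\xi_1^4$, although this symbol is non-negative and superlinear.

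The same criterion governs difference operators, whatever the signs of their coefficients.

\begin{theorem}\label{DIFF}
Let $Lu(x)=\sum a_ju(x+j)$ be a finite sum, with $j\in\Z^n$ and $a_j\in\R$. Then $L$ has the Widder property if and only if $P(\xi)=\sum a_je^{j\cdot\xi}$ is essentially convex.
\end{theorem}

For general kernels we have a sufficient condition, which places no restriction on the order or the sign of the inner part of the kernel.

\begin{theorem}\label{NONLOCAL}
Assume that $\nu\ge0$ and that $\{0\}\cup\supp\kappa$ is contained in the interior of the convex hull of $\supp\nu$. Then $L$ has the Widder property.
\end{theorem}

No symmetry, density or scaling of $\nu$ is needed. For instance, adding to {\it any} $P(\partial)$ an arbitrarily small positive multiple of a L\'evy generator produces the Widder property, provided that the L\'evy measure is not concentrated on a half-space $\{e\cdot x\le0\}$. For isotropic operators we obtain the following.

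\begin{corollary}\label{COR}
{\rm i)} For $\alpha>0$, the operator $-(-\Delta)^{\alpha/2}$ has the Widder property if and only if $\alpha\notin4\N$. If $\alpha\notin2\N$, every non-negative solution of \eqref{frac} is given by
$$u(t)=\Pi_t*u(0),\qquad \Pi_t(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi-t|\xi|^\alpha}d\xi.$$

{\rm ii)} Let $k$ be $O(n)$-invariant and non-negative outside the origin. Then $L$ fails to have the Widder property if and only if $L=q(\Delta)$, where $q$ is a polynomial of degree at least two with negative leading coefficient.
\end{corollary}

Uniqueness for semi-elliptic symbols belongs to the circle of ideas of \cite{KE1,KPE,KE2}, and for the backward heat equation it follows directly from Widder's formula. We prove both for completeness and claim no novelty for them. The main point of Theorem \ref{MAIN} is that there are no other cases. To our knowledge this converse is new, as are Theorems \ref{DIFF} and \ref{NONLOCAL}.

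Solutions with zero initial values are classically built by contour integrals; see H\"ormander \cite{Ho}. The difficulty is to place one of them below a positive solution. Convexity enters because a sum of real exponential solutions dominates, at $t=0$, every exponential whose frequency lies in the convex hull of their frequencies. If $P$ is much larger on that hull than at the original frequencies, there is room for a null solution underneath.

Section \ref{growth} contains a uniqueness result under a growth condition. In Section \ref{positive} we show that positivity supplies that condition, and we prove Theorem \ref{NONLOCAL}. In Section \ref{nonuniq} we construct the counterexamples and complete the proofs of Theorem \ref{MAIN} and Corollary \ref{COR}. The last section deals with difference operators.

\section{Uniqueness for solutions with controlled growth}\label{growth}

We use Holmgren's duality method with test functions of Gelfand--Shilov type \cite{GS}. We write $\langle u,f\rangle=(f*u)(0)$ and $b'=b/(b-1)$, and $B_r$ is the closed ball of radius $r$ about the origin. By the structure theorem for distributions,
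\begin{equation}\label{struct}
\kappa=\sum_{|\gamma|\le N}\partial^\gamma\mu_\gamma,
\end{equation}
where the $\mu_\gamma$ are finite measures supported in any prescribed neighbourhood of $\supp\kappa$. We put $\mu=\sum|\mu_\gamma|$. For a differential operator we take the $\mu_\gamma$ to be multiples of the Dirac mass at the origin.

Fix even integers $d_1,\dots,d_n\ge2$ and $A>0$, and let
$$G(x)=\exp\Big(-A\sum_i|x_i|^{d_i'}\Big).$$

\begin{lemma}\label{test}
There are a real analytic function $\Theta\not\equiv0$ and a constant $\Lambda\ge1$ such that, for every $\eta\in\R^n$, the function $\theta_\eta=e^{i\eta\cdot x}\Theta$ satisfies
$$|\partial^\gamma\theta_\eta|\le C_\eta\Lambda^{|\gamma|}\prod_i(\gamma_i!)^{1/d_i}\,G\quad\mbox{for all }\gamma.$$
\end{lemma}

\begin{proof}
By taking products we may assume $n=1$. Let $g(x)=\int_\R e^{ix\zeta-\zeta^d}d\zeta$. By homogeneity, $\re\zeta^d\ge\frac12|\zeta|^d-C|\im\zeta|^d$. Moving the path to $\im\zeta=y$ gives
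$$|g^{(j)}(x)|\le C^{j+1}(j!)^{1/d}e^{-xy+Cy^d}.$$
The best choice of $y$ turns the last factor into $e^{-c|x|^{d'}}$. Take $\Theta(x)=g(\lambda x)$ with $\lambda$ large, and use Leibniz's rule together with $|\eta|^l\le C_\eta(l!)^{1/d}$.
\end{proof}

\begin{proposition}\label{holm}
Let $\omega>0$ be a Borel function such that, for all $j\ge0$ and $\eta\in\R^n$,
\begin{equation}\label{hyp}
(\mu+|\nu|)^{*j}*G\le C_j\,\omega,\qquad |L^j\theta_\eta|\le C_\eta\Lambda_1^{\,j}\,j!\,\omega,
\end{equation}
with $\Lambda_1$ independent of $j$ and $\eta$. Let $w$ be a solution with $w(0)=0$ and $\int_0^{t_0}\langle|w(t)|,\omega\rangle\,dt<\infty$, where $t_0<T$. Then $w(t)=0$ for $0\le t\le t_0$.
\end{proposition}

\begin{proof}
The set $E$ of times $t\in(0,t_0)$ with $\langle|w(t)|,\omega\rangle<\infty$ has full measure. Fix $\eta$ and put $F_j(t)=\langle w(t),L^j\theta_\eta\rangle$ for $t\in E$.

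Let $\chi\in C_c^\infty$ be equal to $1$ near the origin, and let $f_R=\chi(\cdot/R)L^j\theta_\eta$. Each derivative of $L^j\theta_\eta$ is bounded by a multiple of $(\mu+|\nu|)^{*j}*G$. Hence $|f_R|+|Lf_R|\le C\omega$ uniformly in $R\ge1$, and $Lf_R\to L^{j+1}\theta_\eta$ pointwise. We use $f_R$ in \eqref{weak}, let $s\to0$, and then let $R\to\infty$. This gives $F_j(t)=\int_0^tF_{j+1}$ for $t\in E$. Iterating,
$$|F_0(t)|\le\frac{t^{j-1}}{(j-1)!}\int_0^t|F_j|\le C_\eta\, j\,\Lambda_1^{\,j}t^{j-1}\int_0^{t_0}\langle|w|,\omega\rangle .$$
So $F_0(t)=0$ whenever $t\in E$ and $t<1/\Lambda_1$.

As $\eta$ is arbitrary, the integrable function $w(-x,t)\Theta(x)$ has zero Fourier transform for these $t$. Since $\Theta\neq0$ almost everywhere and $w$ is continuous, $w(t)=0$ for all $t\le\min\{t_0,1/\Lambda_1\}$. Finitely many repetitions reach $t_0$.
\end{proof}

\section{Uniqueness for positive solutions}\label{positive}

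\subsection{Differential operators}
Let $P$ be positive semi-elliptic. We put
$$Q=[-1,1]^n,\qquad \delta_rx=(r^{1/d_1}x_1,\dots,r^{1/d_n}x_n),\qquad \rho(\xi)=\sum_i\xi_i^{d_i}.$$
The following estimate replaces the maximum principle.

\begin{lemma}[An integral Harnack inequality]\label{harnack}
There is $C=C(P)$ such that, if $u\ge0$ solves $u_t=P(\partial)u$, $x_0\in\R^n$, $0<r\le1$ and $0\le t_1<T-r$, then
$$\int_{x_0+\delta_r(3Q)}u(t_1)\le C\max_{t_1\le t\le t_1+r}\int_{x_0+\delta_rQ}u(t).$$
\end{lemma}

\begin{proof}
The function $v(x,t)=u(x_0+\delta_rx,t_1+rt)$ solves the equation with symbol $\widetilde P=\sum r^{1-[\gamma]}a_\gamma\xi^\gamma$. Uniformly in $r$, this polynomial has bounded coefficients and satisfies $\widetilde P\ge c\rho-C$. For large $\lambda$ and $0\le t\le1$ let
$$\phi(x,t)=\prod_i(h_i)_+^{k_i},\qquad h_i=16-15t-x_i^2,\qquad k_i=\lambda^{1/d_i}.$$
At a point where $\phi>0$ put $\xi_i=2k_ix_i/h_i$ and $z_i=k_i+|\xi_i|$. Since $h_i+x_i^2\ge1$ and $|x_i|\le4$,
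$$k_i/h_i\le k_i+x_i\xi_i/2\le2z_i,\qquad z_i\le2(\lambda+\rho(\xi))^{1/d_i}.$$
Omitting the index $i$, we have
$$\frac{(-\partial)^jh^k}{h^k}=\sum_{0\le l\le j/2}c_{jl}\,k(k-1)\cdots(k-j+l+1)\,(2x)^{j-2l}h^{l-j},\qquad c_{j0}=1 .$$
The term $l=0$ is $\xi^j(1+O(1/k))$. Each of the others is bounded by $C|\xi|^{j-2l}(k/h)^l\le Cz^j/k$. Therefore
$$\Big|\frac{\widetilde P(-\partial)\phi}{\phi}-\widetilde P(\xi)\Big|\le C\,\frac{\lambda+\rho(\xi)}{\min_i k_i},\qquad
\frac{|\phi_t|}{\phi}\le C\sum_iz_i\le C(\lambda+\rho(\xi))^{1/2}.$$
If $x\notin Q$, then $|\xi_i|\ge k_i/8$ for some $i$, so that $\rho(\xi)\ge c\lambda$. We can thus fix $\lambda$ so large that $\phi$ has all the derivatives required and $\phi_t+\widetilde P(-\partial)\phi\ge0$ outside $Q$. Now
$$\int v(0)\phi(0)=\int v(1)\phi(1)-\int_0^1\!\!\int v\,\big(\phi_t+\widetilde P(-\partial)\phi\big)\le C\max_{0\le t\le1}\int_Qv(t),$$
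because $\phi(1)$ is supported in $Q$. Finally, $\phi(0)\ge1$ on $3Q$.
\end{proof}

\begin{corollary}\label{gauss}
If $u\ge0$ solves $u_t=P(\partial)u$ and $t_0<T$, then $\sup_{t\le t_0}\langle u(t),G\rangle<\infty$ for all large $A$.
\end{corollary}

\begin{proof}
Fix $0<s\le1$ with $t_0+s<T$. Given an integer $m\ge1$, let $r=s/m$ and
$$Q_m=\delta_r(2mQ)=\{x:\ |x_i|\le2s^{1/d_i}m^{1/d_i'}\mbox{ for all }i\}.$$
For $x\in Q_m$ we apply Lemma \ref{harnack} successively at the points $jx/m$, $j=m-1,\dots,0$. For $t\le t_0$ this gives
$$\int_{x+\delta_rQ}u(t)\le C^m\max_{\tau\le t_0+s}\int_Qu(\tau).$$
Since $(2m)^n$ such boxes cover $Q_m$, we get $\int_{Q_m}u(t)\le C_1^{m+1}$. Outside $Q_m$ we have $G\le e^{-cAm}$, and the result follows by summing over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}, {\rm c)} $\Rightarrow$ {\rm a)}]
The Widder property is preserved by linear changes of variables. It is also preserved by $u\mapsto e^{ct}u(x+bt,t)$, which adds $c+b\cdot\xi$ to $P$. The variables absent from $P$ are eliminated by integrating against arbitrary non-negative test functions of those variables. The case $n'=0$ is trivial, so we may assume $n'=n$.

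Let $P$ be positive semi-elliptic and $d=\max d_i$. The absolute values of the coefficients of $P^j$ add up to at most $C^j$, and its monomials satisfy $[\gamma]\le j$. For such $\gamma$,
$$|\gamma|\le dj,\qquad \prod_i(\gamma_i!)^{1/d_i}\le(dj)^j\le(de)^jj!.$$
By Lemma \ref{test}, \eqref{hyp} holds with $\omega=G$. By Corollary \ref{gauss}, Proposition \ref{holm} applies to the difference of two non-negative solutions with the same initial values.

Let now $u_t=-\Delta u$ with $u\ge0$, and fix $t_0\in(0,T)$. Widder's formula gives $u(t_0-t)=\Gamma_t*u(t_0)$ for $0<t<t_0$. By Fatou's lemma $\Gamma_{t_0}*u(t_0)$ is finite, and then $u(0)=\Gamma_{t_0}*u(t_0)$ by dominated convergence. So $u(0)$ determines the two-sided Laplace transform of $e^{-|y|^2/4t_0}u(y,t_0)$, which converges everywhere. Hence it determines $u(t_0)$.
\end{proof}

\subsection{Nonlocal operators}
Assume the hypotheses of Theorem \ref{NONLOCAL}. We can choose a compact convex set $K$ containing $\{0\}\cup\supp\kappa$ in its interior, numbers $\sigma,\varepsilon>0$, and finitely many points $y_i\in\supp\nu$, in such a way that $K'=(1+\sigma)K$ satisfies
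$$K+B_{2\varepsilon}\subset K',\qquad K'+B_{3\varepsilon}\subset\conv\{y_i\}.$$
In \eqref{struct} we take $\supp\mu\subset K$.

\begin{lemma}\label{spread}
There are $c,R_0>0$ such that $\nu*\mathbf 1_{B_r}\ge c\,\mathbf 1_{K'+B_r}$ for all $r\ge R_0$.
\end{lemma}

\begin{proof}
Let $x=a+se$ with $a\in K'$, $|e|=1$ and $0\le s\le r$. For some $i$ we have $(y_i-a)\cdot e\ge3\varepsilon$. If $|y-y_i|\le\varepsilon$, then $|x-y|^2\le s^2-4\varepsilon s+C$. This is at most $r^2$ for all $s\in[0,r]$ once $r$ is large. Take $c=\min_i\nu(y_i+B_\varepsilon)$.
\end{proof}

On a suitable test function, the outer part of the kernel absorbs the inner part.

\begin{lemma}\label{mult}
There are $C_0>0$ and a non-negative $\phi\in C_c^\infty(\R^n)$, positive on $B_{R_0}$, such that $|\kappa*\phi|\le\frac12\nu*\phi+C_0\phi$.
\end{lemma}

\begin{proof}
Let $R=R_0+2\varepsilon+\max_K|y|$. Take $\phi=\chi e^{-\lambda|x|^2}$, where $\lambda\ge1$ and $\chi$ is smooth with $\mathbf 1_{B_R}\le\chi\le\mathbf 1_{B_{R+\varepsilon}}$.

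Let $|x|>R$ and $s=\operatorname{dist}(x,K)$, so that $s\ge R_0+2\varepsilon$. If $s>R+\varepsilon$, then $\kappa*\phi(x)=0$. Otherwise $r=s-2\varepsilon\in[R_0,R]$ and $x\in K'+B_r$. By \eqref{struct} and Lemma \ref{spread},
$$|\kappa*\phi(x)|\le C\lambda^Ne^{-\lambda s^2},\qquad \nu*\phi(x)\ge ce^{-\lambda r^2}.$$
Since $s^2-r^2\ge4\varepsilon^2$, the inequality holds outside $B_R$ for large $\lambda$. On $B_R$ it then holds for large $C_0$.
\end{proof}

For $s>0$ we define
$$E_s=\sum_{l\ge0}\frac{s^l}{l!}\nu^{*l},\qquad \omega_s=E_s*\mathbf 1_{B_{R_0}}.$$

\begin{corollary}\label{poisson}
If $u\ge0$ is a solution and $t_0+2s<T$, then $\sup_{t\le t_0}\langle u(t),\omega_s\rangle<\infty$.
\end{corollary}

\begin{proof}
By \eqref{weak} and Lemma \ref{mult}, the non-negative function $v=e^{C_0t}\phi*u$ satisfies
$$v(t+h)\ge v(t)+\frac12\int_0^h\nu*v(t+\tau)\,d\tau.$$
Inserting this inequality repeatedly into itself gives $v(t+2s)\ge E_s*v(t)$. It remains to evaluate at $x=0$.
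\end{proof}

\begin{proof}[Proof of Theorem \ref{NONLOCAL}]
Given $t_0<T$, choose $s>0$ with $t_0+4s<T$. Take $A=1$ and all $d_i$ equal to an even number $d$ such that $\frac Nd+\frac1{1+\sigma}\le1$. By Corollary \ref{poisson} and Proposition \ref{holm}, it suffices to check \eqref{hyp} for $\omega=\omega_{2s}$.

By Lemma \ref{spread} and induction, $\nu^{*h}*\mathbf 1_{B_{R_0}}\ge c^h\mathbf 1_{ha+B_{R_0}}$ for each $a\in K'$. Hence
$$\omega_s\ge(cs)^h/h!\quad\mbox{on }hK',\qquad h=0,1,2,\dots$$
Let $x\in\R^n$ and $y\in lK$. Then $x\in(h_1+h_2)K'$, with $h_1=\lceil l/(1+\sigma)\rceil$ and $h_2=\lceil C|x-y|\rceil$. Using $(h_1+h_2)!\le2^{h_1+h_2}h_1!h_2!$ we find
$$\frac{G(x-y)}{\omega_s(x)}\le\Big(\frac2{cs}\Big)^{h_1}h_1!\cdot\Big(\frac2{cs}\Big)^{h_2}h_2!\,G(x-y)\le C^{l+1}(l!)^{1/(1+\sigma)},$$
since the second factor is bounded when $d'>1$. As $\mu^{*l}$ is supported in $lK$, it follows that
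\begin{equation}\label{mul}
\mu^{*l}*G\le C^{l+1}(l!)^{1/(1+\sigma)}\omega_s.
\end{equation}
By Lemma \ref{test}, the bound $(Nl)!\le C^l(l!)^N$ and the choice of $d$,
$$|\kappa^{*l}*\theta_\eta|\le C_\eta\Lambda^{Nl}((Nl)!)^{1/d}\mu^{*l}*G\le C_\eta C^l\,l!\,\omega_s .$$
Moreover, $\nu^{*i}*\omega_s\le i!\,s^{-i}E_s*\omega_s=i!\,s^{-i}\omega_{2s}$. Together with \eqref{mul} and the binomial formula, this gives the first condition in \eqref{hyp}. It also gives the second:
\[
|L^j\theta_\eta|\le C_\eta\sum_{l=0}^j\binom jl C^l\,l!\,(j-l)!\,s^{l-j}\omega_{2s}\le C_\eta(C+1/s)^j\,j!\,\omega_{2s}.\qedhere
\]
\end{proof}

For powers of the Laplacian the tail of the kernel may be negative, but its slow decay compensates for this. The next argument follows the scheme of \cite{BPSV,BSV}.

\begin{proposition}\label{noneven}
If $\alpha\notin2\N$, every non-negative solution of \eqref{frac} satisfies $u(t)=\Pi_t*u(0)$.
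\end{proposition}

\begin{proof}
Here we may take $\nu=c_\alpha|y|^{-n-\alpha}\mathbf 1_{\{|y|>1\}}dy$, with $c_\alpha\ne0$. Let $\omega=(1+|x|^2)^{-(n+\alpha)/2}$. Then $G\le C\omega$ and $(\mu+|\nu|)*\omega\le C\omega$, so \eqref{hyp} holds if all $d_i\ge N$.

Use \eqref{weak} at $x=0$ with $f\ge\mathbf 1_{B_3}$. The function $\kappa*f$ has compact support, while $\nu*f$ has constant sign and $|\nu*f|\ge c\omega$. Letting $s\to0$ gives $\int_0^{t_0}\langle u,\omega\rangle<\infty$ for every $t_0<T$. Next use $f=\chi(\cdot/R)\omega$ with a cutoff $0\le\chi\le1$, for which $|Lf|\le C\omega$. Letting $R\to\infty$ gives $\langle u(0),\omega\rangle<\infty$.

Recall that $\int\Pi_t=1$ and $|\Pi_t(x)|\le Ct(t^{1/\alpha}+|x|)^{-n-\alpha}$; see \cite{BG}. Hence $v(t)=\Pi_t*u(0)$ is continuous up to $t=0$, with $v(0)=u(0)$, and $\sup_{t\le t_0}\langle|v(t)|,\omega\rangle\le C\langle u(0),\omega\rangle$. Approximating $u(0)$ by compactly supported data shows that $v$ is a solution. Proposition \ref{holm} gives $u=v$.
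\end{proof}

\section{Non-uniqueness for positive solutions}\label{nonuniq}

Let $P$ be an arbitrary real polynomial, and fix $T<\infty$. In this section solutions belong to $C^\infty(\R^n\times[0,T])$. A {\it dominated null solution} is a complex valued solution $w\not\equiv0$ such that $w(0)=0$ and $|w|\le U$ for some positive solution $U$. Passing to the real or imaginary part, we may take $w$ real. Then $2U+w$ and $2U-w$ are different positive solutions with the same initial values.

\subsection{How fast positive solutions can grow}
Let $\mathcal M$ be the set of functions $f:\R^n\to\R$ such that $e^{f(x)}\le U(x,t)$ on $\R^n\times[0,T]$ for some positive solution $U$. This set is convex, because the exponential is convex. It contains $0$, and it is stable under adding constants and passing to smaller functions.

We call $f$ {\it admissible} if $\lambda f\in\mathcal M$ for all $\lambda>0$. By convexity, sums of admissible functions are admissible. For $e\in\R^n$ we define
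\begin{align*}
d(e)&=\max\{1,\deg_sP(se)\},\\
a(e)&=\inf\{b>1:\ c\,(e\cdot x)_+^{b'}\in\mathcal M\mbox{ for some }c>0\}.
\end{align*}
Observe that $(e\cdot x)_+^{\beta'}$ is admissible for every $\beta>a(e)$.

\begin{lemma}\label{cheap}
{\rm i)} For every $e$ we have $a(e)\le d(e)$.

{\rm ii)} Let $\xi(s)=s^qe+\sum_js^{q_j}e_j$ be a finite sum, where $q_j<q<m$ are positive integers and $q_jd(e_j)\le m$. If $\deg P(\xi(s))<m$, then $a(e)<m/q$.
\end{lemma}

\begin{proof}
Let $\xi(s)$ be any real polynomial curve with $\xi(0)=0$, and let $\beta$ exceed the degrees of $\xi(s)$ and $P(\xi(s))$. The series
$$\sum_{s=0}^\infty\exp\big(\xi(s)\cdot x+tP(\xi(s))-s^\beta/2\big)$$
defines a smooth positive solution. Since $T|P(\xi(s))|\le s^\beta/2+C$, we deduce that
\begin{equation}\label{F}
F(x):=\sup_{s\in\N\cup\{0\}}\big(\xi(s)\cdot x-s^\beta\big)\in\mathcal M,\qquad F\ge0.
\end{equation}
For $\xi(s)=se$ and $\beta>d(e)$ we have $F\ge c(e\cdot x)_+^{\beta'}-C$. This proves i).

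For ii) take $\beta=m-\frac12$ in \eqref{F}. Given $r\ge1$ and a small $\varepsilon>0$, let $s=\lceil r^{(1+\varepsilon)/q}\rceil$. Multiplying $\xi(s)\cdot x\le F+s^\beta$ by $r/s^q\le1$ yields
$$r\,e\cdot x\le F+Cr^{(\beta+\varepsilon(\beta-q))/q}+\sum_jr^{(q_j-\varepsilon)/q}|e_j\cdot x|.$$
Fix $\varepsilon\in(0,1)$ with $\beta+\varepsilon(\beta-q)<m$, and then $\beta_j>m/q_j$ with $\beta_j(q_j-\varepsilon)<m$. By Young's inequality there is $b\in(1,m/q)$ such that
$$r\,e\cdot x-Cr^b\le F+f\quad\mbox{for all }r\ge1,\qquad f=\sum_j|e_j\cdot x|^{\beta_j'}.$$
Maximizing in $r$, and using $F+f\ge0$, we get $c(e\cdot x)_+^{b'}\le C+\frac12(F+f)$. By i) the function $f$ is admissible, because $\beta_j>d(\pm e_j)$. So the right-hand side belongs to $\mathcal M$, and $a(e)\le b$.
\end{proof}

\subsection{Null solutions below positive solutions}

\begin{lemma}\label{null}
Let $\zeta(s)=\sum_js^{q_j}e_j$ be a finite sum, with $e_j\in\R^n$ and positive integers $q_j$. Let $D$ be the degree of $p(s)=P(\zeta(s))$. A dominated null solution exists in each of the following cases:
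\begin{itemize}
\item[i)] $D>q_j\max\{a(e_j),a(-e_j)\}$ for all $j$;
\item[ii)] $\zeta(s)=se$, $D>a(e)$, and $p$ has positive leading coefficient;
\item[iii)] $\zeta(s)=se$, $D\ge3$, and $p$ has negative leading coefficient.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=z$ if the leading coefficient of $p$ is positive, and $s=e^{i\pi/D}z$ otherwise. Then $p(s)=c_1z^D+\cdots$ with $c_1>0$. In each case we shall choose $\beta$ and $\vartheta$ such that
\begin{equation}\label{angles}
\beta>\max_jq_j,\qquad\frac\pi{2D}<\vartheta<\frac{3\pi}{2D},\qquad\beta\vartheta<\frac\pi2.
\end{equation}
Let $\Sigma=\{|\arg z|\le\vartheta\}$ and
\begin{equation}\label{w}
w(x,t)=\int_{\partial\Sigma}\exp\big(\zeta(s)\cdot x+tp(s)-z^\beta\big)\,dz .
\end{equation}
We have $\re z^\beta\ge c_0|z|^\beta$ in $\Sigma$, with $c_0>0$, and $\re p\le C-c|z|^D$ on $\partial\Sigma$. Hence $w$ is a smooth solution for all $t\ge0$, and it is real analytic in $t>0$. Cauchy's theorem in $\Sigma$ gives $w(0)=0$.

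For large $\tau>0$, the roots of $p=\tau$ in the variable $z$ are simple, and their arguments are close to the multiples of $2\pi/D$. Exactly one of them, $z_\tau$, lies in $\Sigma$. By the residue theorem,
$$\int_0^\infty e^{-\tau t}w(0,t)\,dt=\int_{\partial\Sigma}\frac{e^{-z^\beta}}{\tau-p}\,dz=\pm\frac{2\pi i\,e^{-z_\tau^\beta}}{(dp/dz)(z_\tau)}\ne0 .$$
By analyticity, $w$ does not vanish identically for $0\le t\le T$. It remains to choose the parameters and dominate $w$.

In case i) take $\beta<D$ larger than all the numbers $q_ja(\pm e_j)$, and $\vartheta$ slightly larger than $\pi/(2D)$. Since $a\ge1$, \eqref{angles} holds. By Young's inequality,
$$\re\zeta(s)\cdot x\le\frac{c_0}2|z|^\beta+f(x),\qquad f=C\sum_j|e_j\cdot x|^{(\beta/q_j)'}.$$
Thus $|w|\le Ce^f$ for $t\le T$, and $f$ is admissible.

In case ii) take $a(e)<\beta<D$, and $\vartheta$ as before. Now $\re s\ge0$ on the contour, so $\re\zeta(s)\cdot x\le|z|(e\cdot x)_+$. The same estimate holds with the admissible function $f=C(e\cdot x)_+^{\beta'}$.

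In case iii) take $\vartheta=\pi/D$ and $\beta=4/3$. The contour consists of the rays $s=r$ and $s=re^{2\pi i/D}$, $r\ge0$. Since $p$ is bounded above on $[0,\infty)$, for every $\sigma\ge0$ the function
$$U_\sigma(x,t)=\int_0^\infty\exp\big(\sigma r\,e\cdot x+tp(\sigma r)-c_0r^\beta\big)\,dr$$
is a smooth positive solution. The integral over the first ray is bounded by $U_1$.

If $D\ge4$, let $\sigma=\cos(2\pi/D)\in[0,1)$. On the second ray, $\re s=\sigma r$ and
$$\re p(s)=-c_1r^D+O(1+r^{D-1})\le p(\sigma r)+C.$$
The integral over this ray is therefore bounded by $CU_\sigma$.

If $D=3$, we first replace $P$ by $P(\cdot+s_0e)$, with $s_0\in\R$ chosen so that $p$ has no quadratic term. This only multiplies all solutions by $e^{-s_0e\cdot x}$. Then $\re p\le C(1+|s|)$ for $\pi/2\le\arg s\le2\pi/3$, so the second ray can be rotated to $s=ir$. There $|e^{\zeta(s)\cdot x+tp(s)}|=e^{tP(0)}$, which is itself a positive solution.
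\end{proof}

\subsection{The classification}
Both a) and essential convexity will imply the following condition:
\begin{equation}\label{star}
\begin{gathered}
\mbox{for all vectors $e_1,\dots,e_l$, every monomial $y^\gamma$ of $P(y_1e_1+\dots+y_le_l)$}\\
\mbox{satisfies }\textstyle\sum_i\gamma_i/d(e_i)\le1.
\end{gathered}
\end{equation}
It provides adapted coordinates, analogous to those used by Schulz \cite{Sc} for convex functions of finite type.

\begin{lemma}\label{normal}
Assume \eqref{star}. There are linear coordinates and integers $d_1,\dots,d_{n'}\ge2$ such that $P$ is the sum of a linear form in $\xi_{n'+1},\dots,\xi_n$ and a polynomial $\sum_{[\gamma]\le1}a_\gamma\xi^\gamma$ in $\xi_1,\dots,\xi_{n'}$. Moreover, if $W_d$ is the span of the coordinate vectors with $d_i=d$, the principal part $P_0$ of the latter polynomial has no zeros in $W_d\setminus\{0\}$.
\end{lemma}

\begin{proof}
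By \eqref{star}, $d(e_1+e_2)\le\max\{d(e_1),d(e_2)\}$. So the sets $V_d=\{e:d(e)\le d\}$, $d\ge1$, form an increasing chain of subspaces. Choose a basis $e_1,\dots,e_n$ containing a basis of each $V_d$, with the vectors of $V_1$ placed last, and put $d_i=d(e_i)$. The form of $P$ follows from \eqref{star}. If $d\ge2$ and $0\ne v\in W_d$, then $v\notin V_{d-1}$. Hence the coefficient of $s^d$ in $P(sv)$, which is $P_0(v)$, is not zero.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem \ref{MAIN}]
We already know that c) implies a). Assume that there is no dominated null solution for some $T<\infty$. We shall deduce c), which proves both a) $\Rightarrow$ c) and the last assertion of the theorem.

\smallskip
{\it Step 1: condition \eqref{star} holds.} Given $e_1,\dots,e_l$, let $m$ be a common multiple of the $d(e_i)$, and let $q_i=m/d(e_i)$. If \eqref{star} fails, then for generic real $c_i$ the polynomial $P(\sum s^{q_i}c_ie_i)$ has degree $D>m$. But $q_ia(\pm c_ie_i)\le m$ by Lemma \ref{cheap} i). This contradicts Lemma \ref{null} i).

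From now on we use the coordinates of Lemma \ref{normal}, and we may assume $n'\ge1$. Lemma \ref{null} iii) shows that
\begin{equation}\label{sign}
P_0>0\quad\mbox{on }W_d\setminus\{0\}\quad\mbox{whenever }d\ge3.
\end{equation}
In particular, all $d_i$ are even.

\smallskip
{\it Step 2: $P_0$ has no zeros in $\R^{n'}\setminus\{0\}$.} Write a supposed zero as $v+v_1+\dots+v_l$, with
$$v\in W_d\setminus\{0\},\qquad v_j\in W_{\tilde d_j}\setminus\{0\},\qquad d<\tilde d_1<\dots<\tilde d_l.$$
By Lemma \ref{normal}, $l\ge1$ and $P_0(v)\ne0$. Let $m$ be a common multiple of all the $d_i$, and consider
$$\xi(s)=s^{m/d}v+\sum_js^{m/\tilde d_j}v_j.$$
The polynomial $P(\xi(s))$ has degree at most $m$, and its coefficient of $s^m$ is $P_0(v+\sum v_j)=0$. Lemma \ref{cheap} ii) gives
\begin{equation}\label{gain}
a(v)<d.
\end{equation}
If $P_0(v)>0$, this contradicts Lemma \ref{null} ii).

If $P_0(v)<0$, then $d=2$ by \eqref{sign}, and so $P_0(-v)<0$. On the other hand, $P_0(v_1)>0$, so $P_0(-v+cv_1)\to+\infty$ as $c\to+\infty$. Hence $-v+cv_1$ is a zero of $P_0$ for some $c>0$. Applying \eqref{gain} to both zeros, we find $a(v)<2$ and $a(-v)<2$. This contradicts Lemma \ref{null} i) with $\zeta(s)=sv$.

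\smallskip
{\it Step 3: the sign.} By Step 2, $P_0$ has constant sign in $\R^{n'}\setminus\{0\}$. This follows from connectedness if $n'\ge2$, and from evenness if $n'=1$. If the sign is positive, $P$ is positive semi-elliptic in these variables. If it is negative, \eqref{sign} forces all $d_i=2$, and $P$ is the sum of an affine function and a negative definite quadratic form on $\R^{n'}$. This proves c).

\smallskip
{\it Step 4: {\rm b)} and {\rm c)} are equivalent.} Concave polynomials of degree two are exactly those in the second alternative of c) with $n'\ge1$. A positive semi-elliptic polynomial plus a large constant is comparable to the convex function $1+\rho$. So c) implies b).

Conversely, let $H\le P+\ell\le CH$. By convexity,
$$0\le(P+\ell)\Big(\sum_{i=1}^ly_ie_i\Big)\le C\sum_i(P+\ell)(ly_ie_i)\le C'\Big(1+\sum_i|y_i|^{d(e_i)}\Big).$$
Substituting $y_i=c_i\lambda^{1/d(e_i)}$ and letting $\lambda\to\infty$ gives \eqref{star}. In the coordinates of Lemma \ref{normal}, $P_0(\xi)=\lim_{\lambda\to\infty}\lambda^{-1}(P+\ell)(\delta_\lambda\xi)$ on $\R^{n'}$. Consequently
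\begin{equation}\label{mid}
0\le P_0\big(\tfrac12(\xi+\eta)\big)\le C\big(P_0(\xi)+P_0(\eta)\big).
\end{equation}
The zero set $Z$ of $P_0$ is therefore convex. A polynomial that vanishes on a segment vanishes on the whole line, so $Z$ is a linear subspace. It is invariant under the diagonal map $\delta_2$, whose eigenspaces are the $W_d$. Hence $Z=\bigoplus_d(Z\cap W_d)=\{0\}$, and c) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
For ii), suppose that $\supp k$ contains a point $y\ne0$. Then it contains the sphere of radius $|y|$. Theorem \ref{NONLOCAL} applies, with $\nu$ the restriction of $k$ to $\{|x|>|y|/2\}$. If instead $\supp k\subset\{0\}$, then $L=q(\Delta)$ and $P=q(|\xi|^2)$, and we apply Theorem \ref{MAIN}.

For $\alpha\notin2\N$, part i) is Proposition \ref{noneven}. For $\alpha=2m$ it follows from ii) with $q(s)=(-1)^{m+1}s^m$.
\end{proof}

\section{Further results: difference operators}

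Let $L=\sum a_jT_j$, where $T_ju(x)=u(x+j)$, and let $S=\{0\}\cup\{j:a_j\ne0\}$. For $v\in\R^n$ put
$$D(v)=\max_{j\in S}j\cdot v,\qquad P^v(\xi)=\sum_{j\cdot v=D(v)}a_je^{j\cdot\xi}.$$
We shall see that both properties in Theorem \ref{DIFF} are equivalent to
\begin{equation}\label{face}
P^v>0\mbox{ in }\R^n\quad\mbox{whenever }D(v)>0.
\end{equation}
For example, the five point approximation of $u_{xx}$, with coefficients $\frac1{12}(-1,16,-30,16,-1)$, does not have the Widder property.

The role of Lemma \ref{mult} is now played by P\'olya's theorem \cite{Po}: {\it if a real homogeneous polynomial in the variables $X_j$ is positive on the standard simplex, its product with some power of $\sum X_j$ has non-negative coefficients.} The consequence we need is a known sparse version of this theorem; see Handelman \cite{Ha} and \cite{BSTW}. We include a proof.

\begin{lemma}\label{polya}
Assume \eqref{face}, and let $M=\sum_{j\in S}T_j$. There are $c,C>0$ and $N\in\N$ such that $M^N(L+C-cM)$ is a combination of translations with non-negative coefficients.
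\end{lemma}

\begin{proof}
In the variables $(X_j)_{j\in S}$, consider all binomials $X^\gamma-X^{\tilde\gamma}$ with $|\gamma|=|\tilde\gamma|$ and $\sum\gamma_jj=\sum\tilde\gamma_jj$. Finitely many of them generate the same ideal. Let $h$ be the sum of the squares of these generators.

Let $X$ be a point of the simplex with $h(X)=0$ and $X_0=0$, and put $S'=\{j:X_j>0\}$. The barycenter of $S'$ lies in the relative interior of a face $\Phi$ of $\conv S$, and $S'\subset\Phi$. This barycenter is also a convex combination of all the points of $S\cap\Phi$ with positive rational weights. The corresponding binomial vanishes at $X$, so $S'=S\cap\Phi$. Since $0\notin\Phi$, we have $S'=\{j\in S:j\cdot v=D(v)\}$ for some $v$ with $D(v)>0$.

The binomial equations also show that $j\mapsto\log X_j$ respects all affine relations among the points of $S'$. So $X_j=\lambda e^{j\cdot\xi}$ on $S'$ for some $\lambda>0$ and $\xi\in\R^n$. By \eqref{face}, $\sum a_jX_j=\lambda P^v(\xi)>0$.

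By compactness, there are $c,C>0$ such that
$$\sum a_jX_j+C\big(X_0+h(X)\big)-c\sum X_j>0$$
on the whole simplex. We homogenize with powers of $\sum X_j$, apply P\'olya's theorem, and substitute $X_j=T_j$. The substitution annihilates all the binomials, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DIFF}]
{\it Condition \eqref{face} is equivalent to essential convexity.} If \eqref{face} holds, we apply the operator of Lemma \ref{polya} to $e^{\xi\cdot x}$ and obtain $P+C\ge c\sum_{j\in S}e^{j\cdot\xi}$. So $P+C$ is comparable to this convex sum.

Conversely, let $H\le P+\ell\le CH$ and $D=D(v)>0$. Since $P^v(\xi)=\lim_{s\to\infty}e^{-sD}(P+\ell)(\xi+sv)$, the inequalities \eqref{mid} hold for $P^v$. If $P^v(\xi_0)=0$, then for all $\xi$ and $s$,
$$e^{sD}P^v(\xi)=P^v(\xi+sv)\le C\big(P^v(2\xi-\xi_0)+P^v(\xi_0+2sv)\big)=CP^v(2\xi-\xi_0).$$
Letting $s\to\infty$ gives $P^v\equiv0$, which is impossible.

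\smallskip
{\it Condition \eqref{face} implies the Widder property.} Let $u\ge0$ be a solution. For each $x$ it is smooth in $t$, with $\partial_t^lu=L^lu$. By Lemma \ref{polya}, $V=e^{Ct}M^Nu$ satisfies $V\ge u$ and $V_t\ge cMV$. As in Corollary \ref{poisson}, $V(t+s)\ge(cs)^lM^lV(t)/l!$. With $a=\max|a_j|$ we get
$$|\partial_t^lu(x,t)|\le a^lM^lu(x,t)\le l!\,\Big(\frac a{cs}\Big)^lV(x,t+s),\qquad 0\le t<T-s.$$
Thus $u(x,\cdot)$ is real analytic on $[0,T)$, and its Taylor coefficients at $0$ are determined by $u(0)$.

\smallskip
{\it If \eqref{face} fails, there is a dominated null solution.} Let $D=D(v)>0$ and $P^v(\xi_0)\le0$. The vectors that select a given face are described by rational linear equations and inequalities, so we may take $v\in\Z^n$. Multiplying solutions by $e^{-\xi_0\cdot x}$, we may assume $\xi_0=0$.

For $\eta\in\R^n$, the function $p(z)=P(i\eta+zv)$ is a Laurent polynomial in $e^z$ of degree at most $D$, in which $e^{Dz}$ has coefficient $P^v(i\eta)$. We replace \eqref{w} by
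$$w(x,t)=\int_{\partial\Sigma}\exp\big((i\eta+zv)\cdot x+tp(z)-e^{\beta z}\big)\,dz,$$
where $\Sigma=\{\re z\ge0,\ |\im z|\le\vartheta\}$. The parameters are chosen as follows.
\begin{itemize}
\item If $P^v(0)<0$, take $\eta=\pi v$, $\vartheta=\pi$ and $\beta=1/4$. Then $p(r\pm i\pi)=P(rv)$, which is bounded above for $r\ge0$.
\item If $P^v(0)=0$, take $\eta$ with $P^v(i\eta)\neq0$. After adding a multiple of $v$ to $\eta$, we have $P^v(i\eta)>0$. Take $D-1<\beta<D$, and $\vartheta$ slightly larger than $\pi/(2D)$. Here $|P(rv)|\le Ce^{(D-1)r}$ for $r\ge0$.
\end{itemize}
In both cases $\re e^{\beta z}\ge c_0e^{\beta\re z}$ in $\Sigma$, with $c_0>0$, and $\re p\le C-c|p|$ on $\partial\Sigma$. As before, $w$ is a smooth solution, it is analytic in $t>0$, and $w(0)=0$.

For large $\tau>0$, the equation $p=\tau$ has $D$ roots $z_l\in\Sigma$ in the first case and one in the second, all simple. By the residue theorem, the Laplace transform of $w(x,\cdot)$ at $\tau$ is a combination, with non-zero coefficients, of the linearly independent functions $e^{(i\eta+z_lv)\cdot x}$. So $w\not\equiv0$ on $\R^n\times[0,T]$. Finally, in both cases and for $0\le t\le T$,
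$$|w(x,t)|\le Ce^{tP(0)}+C\int_0^\infty\exp\Big(r\,v\cdot x+tP(rv)-\frac{c_0}2e^{\beta r}\Big)dr,$$
and the right-hand side is a smooth positive solution.
\end{proof}

\begin{remark}
All the uniqueness statements extend to measure data. Indeed, if $u(t)$ is a vaguely continuous family of non-negative Radon measures solving \eqref{eq}, its convolution with any non-negative test function is a solution in the sense of Definition \ref{sol}.
\end{remark}

\begin{remark}
For arbitrary sign-changing kernels we have only the sufficient condition of Theorem \ref{NONLOCAL}, and we do not know an exact criterion. Nor do we know how to characterize the weaker property that non-negative solutions with zero initial values vanish. The equation $u_t=-\Delta^2u$ has this weaker property, as one sees by testing with translates of $\phi=(1-|x|^2)_+^5$, which satisfies $\Delta^2\phi\ge-C\phi$.
\end{remark}

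\end{document}
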